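\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ux}{\mathbf x}
\newcommand{\uy}{\mathbf y}
\newcommand{\uu}{\mathbf u}
\newcommand{\uv}{\mathbf v}
\newcommand{\uw}{\mathbf w}
\newcommand{\uH}{\mathbf H}
\newcommand{\uG}{\mathbf G}
\newcommand{\uP}{\mathbf P}
\newcommand{\uS}{\mathbf S}
\newcommand{\BL}{\mathbf\Lambda}
\newcommand{\FM}{\textbf{(FM.$k,m$)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\title{Multi-Particle Anderson Localisation:\\ Moments of Decreasing Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

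\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chulaevsky and Suhov
\cite{CS09} on $N$ quantum particles in $\Z^d$ with a finite-range interaction and
an IID external potential whose distribution function is H\"older continuous: at
large disorder the spectrum is pure point and all eigenfunctions decay
exponentially. The multi-scale analysis (MSA) is replaced by one recursive
inequality for a fractional moment at a fixed energy. The order of the moment
decreases with the scale. This lets H\"older's inequality do the work that is
usually done by counting singular boxes or by decoupling. The decay of
eigenfunctions then follows from the mean value inequality in the complex energy.
\end{abstract}

\section{Introduction and the main result}

Localisation for an arbitrary fixed number of interacting lattice particles was
proved by Chulaevsky and Suhov \cite{CS09}, who used the MSA, and independently by
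Aizenman and Warzel \cite{AW09}, who used fractional moments. The aim of this paper
is a simpler proof of the main theorem of \cite{CS09}. Later proofs are discussed at
the end of this section.

Fix $N,d\ge1$. For $1\le n\le N$, boldface letters $\ux=(x_1,\dots,x_n)\in\Z^{nd}$
denote $n$-particle configurations, and $\|\cdot\|$ is the sup-norm. We write
$\ux\sim\uy$ if $\uy$ is obtained from $\ux$ by moving one particle to a
neighbouring site of $\Z^d$. Neighbours in $\Z^d$ may be defined by either the
$\ell_1$-norm or the sup-norm. In both cases a configuration has at most
$\kappa=3^dN$ neighbours. The Hamiltonian acts in $\ell_2(\Z^{nd})$ by
\begin{equation}\label{H}
\uH^{(n)}\psi(\ux)=\sum_{\uy\sim\ux}\psi(\uy)
+\Big[\sum_{i<j}\Phi(x_i,x_j)+g\sum_{j}V(x_j;\omega)\Big]\psi(\ux).
\end{equation}
It is a bounded symmetric perturbation of a real multiplication operator, and so is
self-adjoint. The interaction $\Phi$ is real and symmetric, and for some integer
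$r_0\ge0$
\begin{equation}\label{range}
\Phi(x,x')=0\quad\text{when }\|x-x'\|>r_0 .
\end{equation}
The random variables $V(x)$, $x\in\Z^d$, are real and IID, with a H\"older
continuous distribution function. Equivalently, there are $A\in(0,1]$ and
$C_V<\infty$ such that
\begin{equation}\label{holder}
\PP\{V(0)\in[a,a+t]\}\le C_V\,t^A\qquad(a\in\R,\ t>0).
\end{equation}
The letter $C$ stands for positive constants which depend only on $N,d,r_0,A,C_V$
and may change from one occurrence to the next. We set
\[
D=2N(r_0+2).
\]

\begin{Thm}\label{main}
Assume \eqref{range} and \eqref{holder}. There is a constant
$C_0=C_0(N,d,r_0,A,C_V)>0$ with the following property. If $|g|$ is so large that
\[
m_+:=\frac{2^{1-N}\ln|g|-C_0}{18D}>0,
\]
then, with probability one, $\uH^{(N)}(\omega)$ has pure point spectrum and each of
its eigenfunctions $\Psi$ satisfies
\[
|\Psi(\ux)|\le C(\Psi,\omega)\,e^{-m_+\|\ux\|},\qquad\ux\in\Z^{Nd}.
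\]
\end{Thm}

\noindent\textbf{Remarks. 1.} This contains Theorem 1.1 of \cite{CS09}, including
the form in which an arbitrarily large mass is prescribed. No bound on $\Phi$ is
needed, and the threshold for $|g|$ depends on $\Phi$ only through $r_0$. (A footnote
in \cite{CS09} announces a variant for log-H\"older distributions. It is not part of
that theorem and is not treated here.)

\smallskip\noindent\textbf{2.} In Eqn (1.1) of \cite{CS09} the hopping condition is
written as $\|\uy-\ux\|=1$. The tensor-sum formula (3.2) of that paper, on which its
proof depends, requires that a hop move only one particle. We therefore read the
model in this way, as do \cite{AW09,C12b,KN13}.

\medskip
For an integer $L\ge1$ and $\ux\in\Z^{nd}$, define the box and the sphere
\[
\BL_L(\ux)=\{\uy:\|\uy-\ux\|<L\}=\prod_{j=1}^n\Lambda_L(x_j),\qquad
\uS_L(\ux)=\{\uy:\|\uy-\ux\|=L\},
\]
where $\Lambda_L(x)=\{y\in\Z^d:\|y-x\|<L\}$. Let $\uH_\BL$ be the restriction of the
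matrix \eqref{H} to $\BL=\BL_L(\ux)$, and let $\uG_\BL(z)=(\uH_\BL-z)^{-1}$. These
operators depend only on the values of $V$ in the base
$\Pi\BL=\bigcup_j\Lambda_L(x_j)$.

Let $z\in\C\setminus\spec\uH_\BL$. A function $\psi$ on $\BL\cup\uS_L(\ux)$ solves
$\uH^{(n)}\psi=z\psi$ at every point of $\BL$ if and only if, for all $\uu\in\BL$,
\begin{equation}\label{poisson}
\psi(\uu)=\sum_{\uw\in\uS_L(\ux)}\uP_\BL(\uu,\uw;z)\,\psi(\uw),\quad\text{where}\quad
\uP_\BL(\uu,\uw;z)=-\sum_{\uv\in\BL:\,\uv\sim\uw}\uG_\BL(\uu,\uv;z).
\end{equation}

\begin{Def}
For $\BL=\BL_L(\ux)$ put
\[
X_L(\ux;z)=\sum_{\uw\in\uS_L(\ux)}|\uP_\BL(\ux,\uw;z)|,\qquad
R_L(\ux;z)=1+\kappa|\BL|\,\|\uG_\BL(z)\|.
\]
Both quantities are set equal to $+\infty$ if $z\in\spec\uH_\BL$.
\end{Def}

Since $\sum_\uw|\uP_\BL(\uu,\uw;z)|\le\kappa|\BL|\,\|\uG_\BL(z)\|$, every solution
$\psi$ obeys
\begin{equation}\label{max}
|\psi(\ux)|\le X_L(\ux;z)\max_{\uS_L(\ux)}|\psi|,\qquad
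\max_{\BL\cup\uS_L(\ux)}|\psi|\le R_L(\ux;z)\max_{\uS_L(\ux)}|\psi| .
\end{equation}
The first inequality is an equality for suitable boundary values of modulus one.

The scales and the orders of the moments are geometric sequences:
\begin{equation}\label{scales}
L_k=(2D)^k,\qquad s_k=\frac{A}{4D}\,(D+1)^{-k},\qquad k\ge0 .
\end{equation}
Thus $s_kL_k=s_0\rho^k$, where $\rho=2D/(D+1)>1$. Consider the property
\[
\text{\FM}\qquad
\EE\,X_{L_k}(\ux;z)^{s_k}\le e^{-ms_kL_k}\quad\text{for all }\ux\in\Z^{Nd},\ z\in\C .
\]

\begin{Thm}\label{reduction}
Let $|g|\ge1$ and $m>0$, and suppose that {\rm\FM} holds for all $k\ge0$. Then the
conclusions of Theorem \ref{main} hold with $m_+=m/(18D)$.
\end{Thm}

Property \FM\ is established in Sections 2--5, and Theorem \ref{reduction} is proved
in Section 6. The idea is as follows. To leave a box of radius $L_{k+1}$ one must
cross $2D$ layers of width $L_k$, and each layer contributes a small factor. These
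factors are correlated, but those at distance $DL_k$ can be treated in pairs. We
separate the $D$ pairs and one resolvent factor by H\"older's inequality. This
divides the order of the moment by $D+1$, while the length is multiplied by $2D$. So
$s_kL_k$ grows geometrically, which absorbs all volume factors.

\medskip
The simplest earlier route known to us is Chulaevsky's fixed-energy MSA
\cite{C12a,C12b}, which develops Spencer's scheme \cite{Sp88}. Under \eqref{holder}
alone, \cite{C12b} obtains decay of eigenfunctions faster than any power. For
exponential decay, \cite{C12b} and \cite{CS17} require more regularity, namely of
the conditional law of the sample mean of $V$. The proof of Klein and Nguyen
\cite{KN13} assumes a bounded density and runs four multi-scale analyses. That of
\cite{AW09} is written for a class of bounded densities and passes between Green's
functions and eigenfunction correlators. These works also prove dynamical
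localisation, which we do not consider. Compared with them, the argument below needs
no classification of singular or tunnelling boxes, no scale-dependent mass, no
decoupling lemma and no input from the single-particle theory.

Several of our ingredients are borrowed. The distinction between partially and fully
interactive boxes and the two-volume eigenvalue bound are due to Chulaevsky and Suhov
\cite{CS08,CS09}; that bound rests on Stollmann's lemma \cite{St00}. Lemma
\ref{descent} is a form of the radial descent of \cite{BCSS09,C12a}. Fractional
moments go back to \cite{AM93}. Subharmonicity in the energy is used in
\cite{ASFH01}, and a quadratic rescaling inequality with an error term coming from
fewer particles in \cite{AW09}. Passing from a fixed energy to all energies by
integration follows \cite{MS85,ETV11}, and the end of Section 6 follows \cite{DK89}.
The two steps that we have not found elsewhere are the recursion with decreasing
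orders (Theorem \ref{step}) and the use of the area mean to keep the exponential rate
at all non-resonant energies (Lemma \ref{mean}).

\section{The $N$-particle scaling scheme}

From now on $|g|\ge1$. The regularity of $V$ is used only through the following
Wegner--Stollmann bounds, which are proved in Appendix A.

\begin{Lem}\label{WS}
Let $\BL=\BL_L(\ux)$ and $\BL'=\BL_L(\uu)$ be $n$-particle boxes, $n\le N$.

\smallskip\noindent{\bf(WS1)} For $z\in\C$ and $0<s\le A/2$, we have
$\EE\,\|\uG_\BL(z)\|^s\le C|\BL|^2|g|^{-s}$.

\smallskip\noindent{\bf(WS2)} If $\Lambda_L(u_j)\cap\Pi\BL=\emptyset$ for some $j$,
then for all $\epsilon>0$
\[
\PP\{\dist(\spec\uH_\BL,\spec\uH_{\BL'})\le\epsilon\}\le C|\BL|^3\epsilon^A .
\]
\end{Lem}

In particular, a fixed $z$ is almost surely not an eigenvalue of any box. Put
$a_0(k)=0$ and, for $1\le n\le N$,
\[
a_n(k)=\sup\big\{\EE\,X_{L_k}(\ux;z)^{s_k}:\ \ux\in\Z^{n'd},\ 1\le n'\le n,\ z\in\C\big\}.
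\]
These numbers are finite by (WS1), and non-decreasing in $n$. A box of radius
$L_0=1$ is a single point, so (WS1) also gives the initial step:
\begin{equation}\label{initial}
a_N(0)\le C|g|^{-s_0}.
\end{equation}
The inductive step is the following inequality.

\begin{Thm}\label{step}
There is $K=K(N,d,r_0,A,C_V)\ge1$ such that, for $k\ge0$ and $1\le n\le N$,
\begin{equation}\label{rec}
a_n(k+1)\le K^{k+1}\big(a_n(k)^2+a_{n-1}(k)\big)^{D/(D+1)} .
\end{equation}
\end{Thm}

\begin{proof}[Proof of Theorem \ref{main}, given Theorems \ref{reduction} and \ref{step}]
We treat all particle numbers at once by setting
\[
b_k=\max_{1\le n\le N}a_n(k)^{2^{n-N}}.
\]
Both $a_n(k)^2$ and $a_{n-1}(k)$ are at most $b_k^{2\cdot2^{N-n}}$. Hence
\eqref{rec} gives $b_{k+1}\le(2K)^{k+1}b_k^{\rho}$. By \eqref{initial},
$b_0\le C|g|^{-s_02^{1-N}}$. Taking logarithms and iterating, we get
\[
\rho^{-k}\ln b_k\le\ln b_0+\ln(2K)\sum_{j\ge1}j\rho^{-j}
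\le-s_0\big(2^{1-N}\ln|g|-C_0\big)
\]
for a suitable $C_0>0$. Since $a_N(k)\le b_k$ and $s_0\rho^k=s_kL_k$, property \FM\
holds for all $k$ with $m=2^{1-N}\ln|g|-C_0$. Now apply Theorem \ref{reduction}.
\end{proof}

\begin{Def}
An $n$-particle box $\BL_L(\uu)$ is \emph{partially interactive} (PI) if
$\{1,\dots,n\}$ can be split into two non-empty sets $J,J^{\rm c}$ such that
$\|u_i-u_j\|\ge2L+r_0$ for all $i\in J$, $j\in J^{\rm c}$. Otherwise it is
\emph{fully interactive} (FI). Single-particle boxes are FI.
\end{Def}

In Sections 3--5 we fix $k$, $n$ and $z$, and write $L=L_k$, $s=s_k$ and
$Y(\uu)=\min\{1,X_L(\uu;z)\}$. Theorem \ref{step} will follow from the estimate
\begin{equation}\label{pair}
\EE\big[Y(\uu)^sY(\uv)^s\big]\le CL^C\big(a_n(k)^2+a_{n-1}(k)\big)
\quad\text{for }\uu,\uv\in\Z^{nd},\ \|\uu-\uv\|\ge DL .
\end{equation}
There are two cases to check:

\smallskip\noindent(I) at least one of $\BL_L(\uu)$, $\BL_L(\uv)$ is PI;

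\noindent(II) both are FI.

\section{Case I: Pairs containing a partially interactive box}

Since $Y\le1$, in this case \eqref{pair} follows from a bound on the PI box alone.

\begin{Lem}\label{PI}
If the $n$-particle box $\BL=\BL_L(\uu)$ is PI, then
$\EE\,X_L(\uu;z)^s\le2|\BL|^2a_{n-1}(k)$.
\end{Lem}

\begin{proof}
Write $\uu=(\uu',\uu'')$ and $\BL=\BL'\times\BL''$ according to the splitting
$J,J^{\rm c}$. The bases $\Pi\BL'$ and $\Pi\BL''$ are more than $r_0$ apart.
Therefore
\[
\uH_\BL=\uH_{\BL'}\otimes\mathbf I+\mathbf I\otimes\uH_{\BL''},
\]
and $\uH_{\BL'}$, $\uH_{\BL''}$ are independent. Let $\lambda_a$ be the eigenvalues
of $\uH_{\BL'}$. Let $\mu_b$ be those of $\uH_{\BL''}$, with real orthonormal
eigenvectors $\varphi_b$.

A point $\uw\in\uS_L(\uu)$ with a neighbour in $\BL$ lies either in
$\uS_L(\uu')\times\BL''$ or in $\BL'\times\uS_L(\uu'')$. For points of the first
kind, expansion in the basis $\varphi_b$ gives
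\[
\uP_\BL(\uu,\uw;z)=\sum_b\varphi_b(\uu'')\varphi_b(\uw'')\,
\uP_{\BL'}(\uu',\uw';z-\mu_b).
\]
The symmetric formula holds for points of the second kind. Summing over $\uw$ and
using $|\varphi_b|\le1$, we obtain
\[
X_L(\uu;z)\le|\BL|\Big(\sum_bX_L(\uu';z-\mu_b)+\sum_aX_L(\uu'';z-\lambda_a)\Big).
\]
Conditionally on $\uH_{\BL''}$, the energy $z-\mu_b$ is fixed and the law of
$\uH_{\BL'}$ is unchanged. Hence $\EE\,X_L(\uu';z-\mu_b)^s\le a_{n-1}(k)$, and the
same bound holds for the terms of the second sum. There are at most $2|\BL|$ terms,
and $t\mapsto t^s$ is subadditive. The lemma follows.
\end{proof}

\section{Case II: Fully interactive pairs}

\begin{Lem}\label{FI}
If $\BL_L(\uu)$ and $\BL_L(\uv)$ are FI and $\|\uu-\uv\|\ge DL$, then their bases are
disjoint.
\end{Lem}

\begin{proof}
Join $i$ and $j$ when $\|u_i-u_j\|<2L+r_0$. For an FI box this graph is connected,
so any two particles of $\uu$ are within $(n-1)(2L+r_0)$ of each other. The same is
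true of $\uv$. If the bases meet, then $\|u_i-v_j\|<2L$ for some $i,j$, and thus
$\|\uu-\uv\|<2(n-1)(2L+r_0)+2L\le DL$.
\end{proof}

So in case (II) the variables $Y(\uu)$ and $Y(\uv)$ are independent, and the left
side of \eqref{pair} is at most $a_n(k)^2$. This completes the proof of \eqref{pair}.

\section{The inductive step}

Fix $\ux\in\Z^{nd}$, and put $\uS_0(\ux)=\{\ux\}$ and
\[
M_j=\max_{\uu\in\uS_{jL}(\ux)}Y(\uu),\qquad R=\max_{1\le j\le2D}R_{jL}(\ux;z).
\]

\begin{Lem}\label{descent}
Almost surely, $X_{2DL}(\ux;z)\le R^{2D}\prod_{j=0}^{2D-1}M_j$.
\end{Lem}

\begin{proof}
Let $\psi$ solve $\uH^{(n)}\psi=z\psi$ in $\BL_{2DL}(\ux)$, with $|\psi|=1$ on
$\uS_{2DL}(\ux)$ and $|\psi(\ux)|=X_{2DL}(\ux;z)$. Let $f_j$ be the maximum of
$|\psi|$ on $\uS_{jL}(\ux)$.

Take $0\le j<2D$ and $\uu\in\uS_{jL}(\ux)$. By the second inequality in \eqref{max},
$|\psi|\le Rf_{j+1}$ at all points within distance $(j+1)L$ of $\ux$. These include
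$\uu$ and all of $\uS_L(\uu)$. As $\BL_L(\uu)\subset\BL_{2DL}(\ux)$, the first
inequality in \eqref{max} gives also $|\psi(\uu)|\le X_L(\uu;z)Rf_{j+1}$. Hence
$f_j\le RM_jf_{j+1}$. Multiply these inequalities, and use $f_0=X_{2DL}(\ux;z)$ and
$f_{2D}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
Pair the layer $j$ with the layer $j+D$. Since $L_{k+1}=2DL$ and $s_{k+1}=s/(D+1)$,
Lemma \ref{descent} and H\"older's inequality with $D+1$ equal exponents give
\begin{equation}\label{hoelderstep}
\EE\,X_{L_{k+1}}(\ux;z)^{s_{k+1}}\le
\Big(\EE\,R^{2Ds}\ \prod_{j=0}^{D-1}\EE\,(M_jM_{j+D})^s\Big)^{1/(D+1)} .
\end{equation}
We have $R\ge1$ and $2Ds\le A/2$, so (WS1) yields
\[
\EE\,R^{2Ds}\le\sum_{j=1}^{2D}\EE\,R_{jL}(\ux;z)^{A/2}\le CL^C.
\]
The spheres $\uS_{jL}(\ux)$ and $\uS_{(j+D)L}(\ux)$ are at distance $DL$, and each has
at most $CL^C$ points. By \eqref{pair},
\[
\EE\,(M_jM_{j+D})^s\le\sum_{\uu\in\uS_{jL}(\ux)}\ \sum_{\uv\in\uS_{(j+D)L}(\ux)}
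\EE\big[Y(\uu)^sY(\uv)^s\big]\le CL^C\big(a_n(k)^2+a_{n-1}(k)\big).
\]
Insert these bounds in \eqref{hoelderstep}, and choose $K$ so that the resulting
factor $CL_k^C$ is at most $K^{k+1}$ for all $k$. This bounds the $n$-particle
moments by the right side of \eqref{rec}. That side is non-decreasing in $n$, so it
also bounds the moments for fewer particles.
\end{proof}

\section{From moments to eigenfunctions}

In this section we prove Theorem \ref{reduction}; all configurations have $N$
particles. Write $L=L_k$, $s=s_k$, $\sigma(\uu)=\spec\uH_{\BL_L(\uu)}$ and
\[
\eta=\eta_k=e^{-ms_kL_k/8}=\exp(-ms_0\rho^k/8).
\]
Property \FM\ says that $\EE\,X_L(\uu;z)^s\le\eta^8$.

\begin{Lem}\label{mean}
Fix $\uu$. Outside an event of probability at most $4L^2\eta^2$,
\begin{equation}\label{allE}
X_L(\uu;E)\le e^{-mL/2}\quad\text{for all }E\in[-L,L]\text{ with }
\dist(E,\sigma(\uu))\ge\eta .
\end{equation}
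\end{Lem}

\begin{proof}
Let $d^2z$ be the area measure, and set
\[
Z=\frac1{\pi\eta^2}\int_{|z|<2L}X_L(\uu;z)^s\,d^2z .
\]
Then $\EE Z\le4L^2\eta^6$, so $Z\le\eta^4=e^{-msL/2}$ outside an event of probability
at most $4L^2\eta^2$.

Given $E$ as in \eqref{allE}, choose numbers $c_\uw$ of modulus one such that
$f(z)=\sum_\uw c_\uw\uP_{\BL_L(\uu)}(\uu,\uw;z)$ satisfies $f(E)=X_L(\uu;E)$. In the
disc $|z-E|<\eta$, which lies in $\{|z|<2L\}$, the function $f$ is holomorphic and
$|f(z)|\le X_L(\uu;z)$. As $|f|^s$ is subharmonic,
\[
X_L(\uu;E)^s\le\frac1{\pi\eta^2}\int_{|z-E|<\eta}|f(z)|^s\,d^2z\le Z .\qedhere
\]
\end{proof}

We also need the standard fact about generalised eigenfunctions (see, e.g.,
\cite{Ki08}). Appendix B gives a proof, which allows unbounded potentials.

\begin{Lem}\label{gen}
For every $\omega$ there is a finite measure $\nu$ on $\R$, with the same null sets
as the spectral resolution of $\uH^{(N)}$, such that for $\nu$-almost every $E$ the
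equation $\uH^{(N)}\psi=E\psi$ has a non-zero polynomially bounded solution.
\end{Lem}

\begin{proof}[Proof of Theorem \ref{reduction}]
Consider the following two statements at the scale $L=L_k$.

\smallskip\noindent(a) The bound \eqref{allE} holds for every $\uu$ with
$\|\uu\|<3L_{k+1}$.

\noindent(b) $\dist(\sigma(\ux),\sigma(\uu))>2\eta$ whenever $\|\ux\|\le L$ and
$3L\le\|\uu\|<3L_{k+1}$.

\smallskip\noindent
In (b), the base of $\BL_L(\ux)$ lies in $\Lambda_{2L}(0)$. Some particle of $\uu$
has $\|u_j\|\ge3L$, so $\Lambda_L(u_j)$ misses this base and (WS2) applies. Together
with Lemma \ref{mean}, this shows that (a) or (b) fails with probability at most
$CL_k^C(\eta_k^2+\eta_k^A)$. This is summable in $k$. By the Borel--Cantelli lemma,
for almost every $\omega$ both (a) and (b) hold for all large $k$. Fix such an
$\omega$.

Let $E\in\R$, and let $\psi\ne0$ be a polynomially bounded solution of
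$\uH^{(N)}\psi=E\psi$. For all large $k$ we have $|E|\le L$, and (a) and \eqref{max}
give
\begin{equation}\label{alt}
\|\uu\|<3L_{k+1},\quad\dist(E,\sigma(\uu))\ge\eta
\quad\Longrightarrow\quad
|\psi(\uu)|\le e^{-mL/2}\max_{\uS_L(\uu)}|\psi|\le e^{-mL/3}.
\end{equation}
Choose $\ux$ with $\psi(\ux)\ne0$. For large $k$ we have $\|\ux\|\le L$ and
$|\psi(\ux)|>e^{-mL/3}$, so \eqref{alt} forces $\dist(E,\sigma(\ux))<\eta$. By (b),
$\dist(E,\sigma(\uu))>\eta$ for every $\uu$ with $3L\le\|\uu\|<3L_{k+1}=6DL$. For
these $\uu$, a second use of \eqref{alt} gives
\[
|\psi(\uu)|\le e^{-mL/3}\le e^{-m\|\uu\|/(18D)} .
\]
As $k$ runs through all large integers, these annuli cover all but finitely many
points of $\Z^{Nd}$.

Thus every polynomially bounded solution, and in particular every eigenfunction,
decays at the rate $m/(18D)$. Such a solution belongs to $\ell_2$, and by the
equation it belongs to the domain of $\uH^{(N)}$. By Lemma \ref{gen}, $\nu$ is then
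carried by the countable set of eigenvalues. Hence the spectrum is pure point.
\end{proof}

\appendix
\section{Appendix. The Wegner--Stollmann bounds}

\begin{proof}[Proof of Lemma \ref{WS}]
We reproduce the argument of \cite{St00,CS08}. Let $\BL$ be a box and $Q$ one of its
single-particle factors. Fix the potential outside $Q$, and let $\PP_Q$ be the law of
$v=(V(x))_{x\in Q}$. We claim that, for $z\in\C$ and $\epsilon>0$,
\begin{equation}\label{cond}
\PP_Q\{\dist(z,\spec\uH_\BL)\le\epsilon\}\le C_V|\BL|^2(3\epsilon/|g|)^A .
\end{equation}
We may take $z=E$ real and, replacing $V$ by $-V$ if necessary, $g>0$. Put
$t=3\epsilon/g$, and let $\lambda(v)$ be the $i$-th smallest eigenvalue of $\uH_\BL$.
By the min-max principle, $\lambda$ is non-decreasing in each coordinate of $v$.
Every configuration in $\BL$ has a particle in $Q$, so raising all coordinates by $t$
raises $\lambda$ by at least $gt=3\epsilon$.

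Enumerate $Q$, and let $v^l$ be $v$ with its first $l$ coordinates raised by $t$. If
$|\lambda(v)-E|\le\epsilon$, then $\lambda(v^0)\le E+\epsilon<\lambda(v^{|Q|})$. So
for some $l$
\[
\lambda(v^{l-1})\le E+\epsilon<\lambda(v^l).
\]
With the other coordinates fixed, this condition has the form
$h(v_l)\le E+\epsilon<h(v_l+t)$ with $h$ non-decreasing. It confines $v_l$ to an
interval of length $t$, and so has probability at most $C_Vt^A$. Summing over
$l\le|Q|\le|\BL|$ and $i\le|\BL|$ proves \eqref{cond}.

For (WS1), put $T=|g|\,\|\uG_\BL(z)\|$. By \eqref{cond},
$\PP\{T\ge\tau\}\le C|\BL|^2\tau^{-A}$. Hence, for $s\le A/2$,
\[
\EE\,T^s\le1+\int_1^\infty\PP\{T^{A/2}>\tau\}\,d\tau
\le1+C|\BL|^2\int_1^\infty\tau^{-2}\,d\tau .
\]
For (WS2), fix the potential outside $Q=\Lambda_L(u_j)$. This fixes the $|\BL|$
eigenvalues of $\uH_\BL$. Apply \eqref{cond} to the box $\BL'$ at each of them.
\end{proof}

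\section{Appendix. Generalised eigenfunctions}

\begin{proof}[Proof of Lemma \ref{gen}]
Write $\uH=\uH^{(N)}$ and $p(\ux)=(1+\|\ux\|)^{-Nd-1}$. For Borel sets $B\subset\R$
put
\[
\nu_{\ux\uy}(B)=\langle\delta_\ux,\mathbf 1_B(\uH)\delta_\uy\rangle,\qquad
\nu=\sum_\ux p(\ux)\,\nu_{\ux\ux}.
\]
The measure $\nu$ is finite, and $\nu(B)=0$ exactly when $\mathbf 1_B(\uH)=0$. By the
Cauchy--Schwarz inequality, $|\nu_{\ux\uy}(B)|\le(p(\ux)p(\uy))^{-1/2}\nu(B)$. So the
densities $F_E(\ux,\uy)=(d\nu_{\ux\uy}/d\nu)(E)$ exist and satisfy, for $\nu$-almost
every $E$,
\[
|F_E(\ux,\uy)|\le(p(\ux)p(\uy))^{-1/2},\qquad\sum_\ux p(\ux)F_E(\ux,\ux)=1 .
\]
The vector $\uH\delta_\ux$ is finitely supported, and
$\langle\uH\delta_\ux,\mathbf 1_B(\uH)\delta_\uy\rangle=\int_BE\,d\nu_{\ux\uy}(E)$ for
every $B$. Therefore, for $\nu$-almost every $E$, each function
$\psi=F_E(\cdot,\uy)$ solves $\uH\psi=E\psi$. It is polynomially bounded, and it is
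non-zero for at least one $\uy$.
\end{proof}

\begin{thebibliography}{ASFH01}

\bibitem[AM93]{AM93} M.~Aizenman, S.~Molchanov, Localization at large disorder and at
extreme energies: an elementary derivation. Commun. Math. Phys. \textbf{157} (1993),
245--278.

\bibitem[ASFH01]{ASFH01} M.~Aizenman, J.~H.~Schenker, R.~M.~Friedrich,
D.~Hundertmark, Finite-volume fractional-moment criteria for Anderson localization.
Commun. Math. Phys. \textbf{224} (2001), 219--253.

\bibitem[AW09]{AW09} M.~Aizenman, S.~Warzel, Localization bounds for multiparticle
systems. Commun. Math. Phys. \textbf{290} (2009), 903--934.

\bibitem[BCSS09]{BCSS09} A.~Boutet de Monvel, V.~Chulaevsky, P.~Stollmann, Y.~Suhov,
Anderson localization in a two-particle continuous model with an alloy-type external
potential. arXiv:0907.1459.

\bibitem[C12a]{C12a} V.~Chulaevsky, From fixed-energy MSA to dynamical localization:
a continuing quest for elementary proofs. arXiv:1205.5763.

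\bibitem[C12b]{C12b} V.~Chulaevsky, Fixed-energy multi-particle MSA implies dynamical
localization. arXiv:1206.1952.

\bibitem[CS08]{CS08} V.~Chulaevsky, Y.~Suhov, Wegner bounds for a two-particle tight
binding model. Commun. Math. Phys. \textbf{283} (2008), 479--489.

\bibitem[CS09]{CS09} V.~Chulaevsky, Y.~Suhov, Multi-particle Anderson localisation:
induction on the number of particles. Math. Phys. Anal. Geom. \textbf{12} (2009),
117--139. Our references are to the arXiv version of November 2008.

\bibitem[CS17]{CS17} V.~Chulaevsky, Y.~Suhov, Efficient Anderson localization bounds
for large multi-particle systems. J. Spectr. Theory \textbf{7} (2017), 269--320.

\bibitem[DK89]{DK89} H.~von Dreifus, A.~Klein, A new proof of localization in the
Anderson tight binding model. Commun. Math. Phys. \textbf{124} (1989), 285--299.

\bibitem[ETV11]{ETV11} A.~Elgart, M.~Tautenhahn, I.~Veseli\'c, Anderson localization
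for a class of models with a sign-indefinite single-site potential via fractional
moment method. Ann. Henri Poincar\'e \textbf{12} (2011), 1571--1599.

\bibitem[Ki08]{Ki08} W.~Kirsch, An invitation to random Schr\"odinger operators.
Panoramas et Synth\`eses \textbf{25} (2008), 1--119.

\bibitem[KN13]{KN13} A.~Klein, S.~T.~Nguyen, The bootstrap multiscale analysis for
the multi-particle Anderson model. J. Stat. Phys. \textbf{151} (2013), 938--973.

\bibitem[MS85]{MS85} F.~Martinelli, E.~Scoppola, Remark on the absence of absolutely
continuous spectrum for $d$-dimensional Schr\"odinger operators with random potential
for large disorder or low energy. Commun. Math. Phys. \textbf{97} (1985), 465--471.

\bibitem[Sp88]{Sp88} T.~Spencer, Localization for random and quasiperiodic
potentials. J. Stat. Phys. \textbf{51} (1988), 1009--1019.

\bibitem[St00]{St00} P.~Stollmann, Wegner estimates and localization for continuum
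Anderson models with some singular distributions. Arch. Math. \textbf{75} (2000),
307--311.

\end{thebibliography}
\end{document}
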